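# A one-page proof that dominating sets have average size at most 2n/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beaton and Cameron proved that the dominating sets of an $n$-vertex graph without isolated vertices have average size at most $2n/3$, and determined when equality holds. We give a short, self-contained proof of both statements, in which a single switch cancels every negative term of a sum. The same argument settles a 2026 conjecture of Chen, He, Lai and Li.

## 1. Introduction

Let $G$ be a finite simple graph with vertex set $V$, and let $n=|V|$. We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighbourhoods. A set $S\subseteq V$ is *dominating* if it meets $N[x]$ for every $x\in V$. Let $\mathcal D$ be the family of dominating sets, and let $\operatorname{avd}(G)$ be their average size.

A *leaf* is a vertex of degree one, and its neighbour is a *stem*. In a $K_2$ component we regard one end as the stem and the other as its leaf. The graph is *star-like* if every vertex is a leaf or a stem with at most two leaves.

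**Theorem 1 (Beaton and Cameron [2]).** *If $G$ has no isolated vertices, then $\operatorname{avd}(G)\le 2n/3$, with equality if and only if $G$ is star-like.*

**Previous results.** Beaton and Brown [1] conjectured this bound. They proved it for quasi-regularizable graphs and for minimum degree at least four, and they proved the bound $3n/4$ for all graphs without isolated vertices. Erey [4] proved Theorem 1 for forests. To my knowledge, the proof in [2] is the only previous proof of the general case. Recently Chen, He, Lai and Li [3] used Theorem 1 to study dominating sets containing a given stem, and conjectured a sharp bound on their average size.

**What is new.** Section 2 gives a simpler proof of Theorem 1, including the equality case, and uses no outside result. The idea is to split $V$ into fixed blocks and to charge each indispensable vertex of $S$ to the blocks *that need it*, rather than to the block that contains it. Each block then has at most one local pattern with a deficit, and the complementary pattern has exactly the opposite surplus.

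Section 3 compares this proof with the earlier one and credits its ingredients. Section 4, which is not needed for Theorem 1, proves the conjecture of [3].

## 2. Proof of Theorem 1

Partition $V$ into *blocks*. Each stem forms a *star block* together with its leaves. Each remaining vertex forms a *singleton block*; such a vertex has degree at least two.

For $S\in\mathcal D$, call $y$ the *sole dominator* of $x$ if $N[x]\cap S=\{y\}$. For $X\subseteq V$, let $C_X(S)$ be the set of sole dominators of vertices of $X$. The *surplus* of $S$ at a block $B$ is
$$f_B(S)=|B\setminus S|-|C_B(S)|.$$

### Step 1: reduction to one block

Deleting a vertex $y\in S$ leaves a dominating set exactly when $y\notin C_V(S)$. Adding a vertex always gives a dominating set. So counting pairs of dominating sets that differ in one vertex yields
$$\sum_{S\in\mathcal D}\bigl(|S|-|C_V(S)|\bigr)=\sum_{S\in\mathcal D}|V\setminus S|.$$
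Since $C_V(S)=\bigcup_B C_B(S)$, it follows that
$$\sum_{S\in\mathcal D}\bigl(2n-3|S|\bigr)=\sum_{S\in\mathcal D}\bigl(|V\setminus S|-|C_V(S)|\bigr)\ \ge\ \sum_B\sum_{S\in\mathcal D}f_B(S).\tag{1}$$
It therefore suffices to show that $\sum_{S\in\mathcal D} f_B(S)\ge0$ for each block $B$.

### Step 2: the switch

Fix $B$. Let $I=B$ if $B$ is a singleton, and let $I$ be its set of leaves if $B$ is a star block. Call $S\in\mathcal D$ *bad* if $S\cap N[I]=I$. The *switch* of a bad set $S$ is
$$S'=(S\setminus I)\cup N(I).$$
It is dominating, because only vertices of $N[I]$ can lose a dominator, and $N(I)$ dominates all of them. Also $S'$ is not bad, and it determines $S$.

We claim that *$f_B(S)+f_B(S')=0$ for every bad $S$, and $f_B(S)\ge 0$ for every other $S\in\mathcal D$.*

- **Singleton $B=\{u\}$.** Here $|C_B(S)|\le1$, so the surplus is negative only when $u$ is its own sole dominator, that is, when $S$ is bad. In that case $f_B(S)=-1$, and $f_B(S')=1$ because $\deg u\ge2$.

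- **Stem $s$ with $k$ leaves.** If $s\notin S$, then $S$ contains all $k$ leaves. So $S$ is bad, $C_B(S)=I$ and $f_B(S)=1-k$. If $s\in S$ and $j\ge1$ leaves are missing from $S$, then $C_B(S)=\{s\}$ and $f_B(S)=j-1\ge 0$. In particular, a switch has surplus $k-1$. Finally, if $B\subseteq S$, then $f_B(S)=0$.

Thus, in $\sum_S f_B(S)$, the bad sets cancel against their switches and all remaining terms are nonnegative. By (1), $\operatorname{avd}(G)\le 2n/3$.

### Step 3: equality

Suppose $\operatorname{avd}(G)=2n/3$. Then nothing was lost in Step 2 or in (1), so:

**(a)** for each block, every dominating set with positive surplus is the switch of a bad set;

**(b)** for each $S\in\mathcal D$, the sets $C_B(S)$ are pairwise disjoint.

Suppose a stem has at least three leaves, and delete two of them from $V$. The resulting dominating set has surplus $1$ at that block. It is not a switch, since it contains a third leaf. This contradicts (a).

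Suppose $\{u\}$ is a singleton block. Choose a neighbour $w$ of $u$, and put $T=V\setminus(N[u]\cup N[w])$. The set $T\cup N(u)$ is dominating, since it contains $w$ and omits only neighbours of $w$. It has surplus $1$ at $\{u\}$, so $T\cup\{u\}$ is dominating by (a). In this last set, $u$ is the sole dominator of both $u$ and $w$, which lie in different blocks. This contradicts (b). Hence $G$ is star-like.

Conversely, let $G$ be star-like. Since the leaves must be dominated, a set is dominating exactly when its intersection with each block dominates that block. So $\operatorname{avd}$ is additive over the blocks. Each block induces $K_2$, with average $(1+1+2)/3=\frac23\cdot2$, or $K_{1,2}$, with average $(1+2+2+2+3)/5=\frac23\cdot3$. Hence $\operatorname{avd}(G)=2n/3$. ∎

## 3. Comparison and credit

Several ingredients come from earlier work.

- The double count in Step 1 is [1, Lemma 3.1]. The value for star-like graphs also appears in [1], where the product structure is credited to Oboudi.
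- Exchanging a vertex for some of its neighbours is used in [1, 2]. Grouping a stem with its leaves, and exchanging the leaves for the stem, are used in [2].
- A union bound over individual closed neighbourhoods appears in [3, Lemma 3.7], where it leads to the constant $5/6$.

The new ingredients are the block surplus $f_B$ and its exact cancellation in pairs. They remove the following parts of the proof in [2] (numbered as in its arXiv version).

1. **The partition of $\mathcal D$.** In [2], a vertex of $C_V(S)$ is counted where it lies, although a stem may be needed by a vertex outside its star. To handle this, $\mathcal D$ is split into classes indexed by all sets of stems. A separate inequality is then proved on a vertex set that depends on the class (Lemma 2.7). Here the blocks are fixed, and their interaction is covered by $C_V=\bigcup_B C_B$.

2. **The four vertex types.** The proof in [2] splits both $C_V(S)$ and $V\setminus S$ into two types, and compares the resulting families of vertex–set pairs by different arguments. Here there is only the quantity $f_B$.

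3. **The enumeration.** Lemmas 2.5 and 2.6 of [2] use two one-to-many constructions, with multiplicities $2^{\deg u}-\deg u-1$ and $2^k-1$. The second is followed by a binomial sum and a comparison of $2^k+k-1$ with $k2^{k-1}+1$. Here there is a single one-to-one switch, and the arithmetic is $-1+1=0$ and $(1-k)+(k-1)=0$.

## 4. A by-product: dominating sets containing a given stem

Let $\mathcal D_v$ be the family of dominating sets containing $v$, and let $\operatorname{avd}_v(G)$ be their average size. Suppose $G$ has no isolated vertices and $v$ is a stem with $\ell$ leaves. Chen, He, Lai and Li [3, Conjecture 6.1] conjectured that
$$\operatorname{avd}_v(G)\le\frac{4n+1}{6},$$
with equality if and only if $\ell=1$ and $G$ is star-like. They proved this for $\ell\ge2$. They also proved the bound below when every neighbour of $v$ is a leaf or a stem.

The switch never removes a stem, so our proof gives the general case.

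**Theorem 2.** *Let $G$ have no isolated vertices, and let $v$ be a stem with $\ell$ leaves. Then*
$$\operatorname{avd}_v(G)\le\frac{4n-\ell+2}{6},$$
*with equality if and only if every block not containing $v$ is a star block with at most two leaves. In particular, the conjecture holds.*

*Proof.* Let $A$ be the block of $v$, and put $W=V\setminus A$. In a member of $\mathcal D_v$ the leaves of $v$ can be chosen freely, so $|S\cap A|$ has average $1+\ell/2$. The claimed bound thus says that $|S\cap W|$ has average at most $2|W|/3$.

For $S\in\mathcal D_v$ we have $C_A(S)\subseteq\{v\}$, so $C_V(S)\cap W\subseteq\bigcup_{B\ne A}C_B(S)$. Count pairs in $\mathcal D_v$ that differ in one vertex of $W$. As in Step 1, this gives
$$\sum_{S\in\mathcal D_v}\bigl(2|W|-3|S\cap W|\bigr)=\sum_{S\in\mathcal D_v}\bigl(|W\setminus S|-|C_V(S)\cap W|\bigr)\ \ge\ \sum_{B\ne A}\sum_{S\in\mathcal D_v}f_B(S).$$
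The switch of a bad set in $\mathcal D_v$ is again in $\mathcal D_v$. So each inner sum on the right is nonnegative by Step 2, which proves the bound.

If equality holds, then (a) and (b) hold within $\mathcal D_v$ for the blocks $B\neq A$. As before, no such block has three or more leaves. No singleton block $\{u\}$ has $u$ adjacent to $v$: otherwise $\mathcal D_v$ would contain no bad set for $\{u\}$, although $V\setminus\{u\}$ has surplus $1$.

Now suppose $\{u\}$ is any singleton block, and take $w$ and $T$ as in Step 3. Then $w\ne v$, and $w$ is not a leaf. Applying (a) to $T\cup N(u)\cup\{v\}$ shows that $T\cup\{u,v\}$ is dominating. This set would not dominate a leaf of $w$, so $w$ is not a stem. Hence $\{w\}$ is a singleton block, and $w$ is not adjacent to $v$. So in $T\cup\{u,v\}$ the vertex $u$ is the sole dominator of both $u$ and $w$, contradicting (b).

Conversely, suppose every block $B\ne A$ is a star block with at most two leaves. The product structure in Step 3 then shows that $|S\cap W|$ has average exactly $2|W|/3$. ∎
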